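\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\KMW}{K^{\mathrm{MW}}}
\newcommand{\KM}{K^{\mathrm{M}}}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\an}[1]{\langle #1\rangle}

\title[Homology of $\SL_n$ of Laurent polynomials]{Milnor-Witt $K$-theory, scissors congruence and the homology of $\SL_n(k[t,t^{-1}])$}
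\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$K$-theory, group homology}
\subjclass{19D55, 20G10}

\begin{document}

\begin{abstract}
Let $k$ be an infinite field. Hutchinson computed the second homology of $\SL_2(k[t,t^{-1}])$, and the third homology with $2$ inverted. We extend both results to all ranks. The first obstruction to homology stability for $\SL_n(k[t,t^{-1}])$ is $\KMW_n(k)\oplus\KMW_{n-1}(k)$. With $n$ inverted, the summand of the homology on which $t$ acts as a primitive $n$-th root of unity is, in every degree, a homology group of $\SL_n(k)$ with coefficients in the homology of the common basis complex. We also show that Hutchinson's isomorphism for the third homology holds integrally exactly when $k$ has characteristic $2$ or is quadratically closed.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an infinite field and let $A=k[t,t^{-1}]$. The fundamental theorem of $K$-theory says that $K_d(A)\cong K_d(k)\oplus K_{d-1}(k)$. Building on work of K. Knudson \cite{Kn96}, K. Hutchinson \cite{H15} proved two unstable versions of it:
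\begin{align}
\Ho_2(\SL_2(A),\Z)&\cong \Ho_2(\SL_2(k),\Z)\oplus \KMW_1(k)\qquad(\operatorname{char}k\neq2),\label{eq:h2}\\
\Ho_3(\SL_2(A),\Z[\tfrac12])&\cong \Ho_3(\SL_2(k),\Z[\tfrac12])\oplus \RP_1(k)[\tfrac12].\label{eq:h3}
\end{align}
Here $\KMW_\bullet$ is Milnor-Witt $K$-theory and $\RP_1(k)$ is the refined scissors congruence group. The purpose of this paper is to find the counterparts of these two summands for every $\SL_n$, and to decide when \eqref{eq:h3} holds without inverting $2$.

Consider first \eqref{eq:h2}. Knudson \cite{Kn97} showed that $\Ho_2(\SL_n(A),\Z)\cong K_2(A)$ for $n\geq 3$. The general stability theorem of M. Schlichting \cite{Sch} shows that the relative group $\Ho_d(\SL_n(A),\SL_{n-1}(A))$ vanishes for $d\leq n-2$. In section \ref{sec:hn} (Theorem \ref{thm:hn}) we prove that it also vanishes for $d=n-1$, and that
\[
\Ho_n(\SL_n(A),\SL_{n-1}(A))\cong \KMW_n(k)\oplus\KMW_{n-1}(k)
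\]
for all $n\geq 2$ and in every characteristic. The case $n=2$ is \eqref{eq:h2}. As a consequence we obtain $\Ho_3(\SL_n(A),\Z)$ for all $n\geq3$.

The group $\RP_1(k)[\frac12]$ is killed by stabilization \cite{H15}, so $K$-theory does not indicate what should replace it in higher rank. We locate its replacement by means of the automorphism $\tau$ of the homology of $\SL_n(A)$ induced by a matrix of determinant $t$. Since $\tau^n=1$, there is a decomposition
\[
\Ho_d(\SL_n(A),\Z[\tfrac1n])=\bigoplus_{e\mid n}\Ho_d(\SL_n(A),\Z[\tfrac1n])^{(e)},
\]
in which the summand indexed by $e$ is annihilated by the cyclotomic polynomial $\Phi_e(\tau)$. Let $\cS_n$ be the one nonzero reduced homology group of the common basis complex of $k^n$, introduced by J. Rognes \cite{Ro}. Our main result (Theorem \ref{thm:eigen}) is that, for all $n\geq2$ and all $d$,
\[
\Ho_d(\SL_n(A),\Z[\tfrac1n])^{(n)}\cong \Ho_{d-2n+2}(\SL_n(k),\cS_n)\otimes\Z[\tfrac1n,\zeta_n],
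\]
and that the summand indexed by $e$ vanishes for $d<2n-2n/e$. For $n=2$ and $d=3$ the right-hand side is $\RP_1(k)[\frac12]$. For general $n$ the corresponding degree is $2n-1$, and there one finds the weight $n$ part of the Goncharov Lie coalgebra of Kupers, Rudenko and Sierra \cite{KRS} (see section \ref{sec:ex}).

In section \ref{sec:h3} (Theorem \ref{thm:h3}) we return to $\SL_2$ and refine \eqref{eq:h3} to an exact sequence
\[
0\to\cE(k)\to \Ho_3(\SL_2(A),\Z)\to \Ho_3(\SL_2(k),\Z)\oplus\RP_1(k)\to0 .
\]
We show that $2\cE(k)=0$, and that $\cE(k)=0$ if and only if $k$ has characteristic $2$ or is quadratically closed. The closest earlier work here is that of B. Mirzaii and E. Torres P\'erez. They identify $\RP_1(k)$ with the third homology of $\SL_2(k)$ relative to its monomial subgroup when $-1$ is a square (\cite{MT1}; see \cite{TP} for further cases). They also prove an integral refined Bloch-Wigner sequence in characteristic $2$ \cite{MT2}, of which our statement in that characteristic is a close relative.

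Two things are left undetermined. For the summands with $e<n$ we have, in general, only a vanishing range and a spectral sequence. When $\cE(k)\neq0$ we give generators for it and a lower bound on its dimension, but not its exact dimension.

The results in higher rank rest on Knudson's calculation of the homology of the stabilizers in the affine building \cite{Kn97}. Some hypothesis on $k$ is necessary, since $\Ho_2(\SL_2(\F_2[t,t^{-1}]),\Z)$ is not finitely generated (see \cite{Kn08}).

\subsection{Preliminaries and notation}
Homology has integer coefficients unless others are shown, and homology with coefficients in a complex means hyperhomology. We write $G_n=\GL_n(k)$, and embed $\GL_{n-1}$ in the upper left corner of $\GL_n$.

Put $\Lambda=\Z[k^\times]$ and $R=\Z[\tau,\tau^{-1}]$. The element of a group ring given by a unit $a$ is written $\an{a}$. Thus $\Z[A^\times]=\Lambda\otimes R$, with $\tau=\an{t}$. General linear groups act on $\Lambda$-modules and on $\Z[A^\times]$-modules through the determinant. By Shapiro's Lemma,
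\[
\Ho_\bullet(\SL_n(A))=\Ho_\bullet(\GL_n(A),\Z[A^\times])\qquad(n\geq1).
\]
The resulting action of $A^\times$ is the one induced by conjugation in $\GL_n(A)$. The scalar matrix $t$ is central, so $\tau^n=1$.

We let $T\subset B\subset\SL_2(k)$ be the diagonal and upper triangular subgroups, and we identify $T$ with $k^\times$. The matrix $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ acts on $T$ by inversion.

\section{The affine building}\label{sec:building}

This section puts Knudson's spectral sequence into a form which displays the operator $\tau$ and is compatible with block sums. We use the following result (\cite[sections 3 and 5]{Kn97}).

\begin{thm}[Knudson]\label{thm:levi}
Let $P\subset G_n$ be a group of block triangular matrices, possibly $G_n$ itself. Let $L$ be its block diagonal subgroup, and let $\Gamma_P=\{g\in\GL_n(k[t]): g(0)\in P\}$. After passing to the subgroups of determinant $1$, the inclusions $L\subset P\subset\Gamma_P$ induce isomorphisms on integral homology.
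\end{thm}

The determinant maps each of the three groups onto $k^\times$. By universal coefficients and the Hochschild-Serre spectral sequence, the inclusions $L\subset P\subset\Gamma_P$ therefore induce isomorphisms on homology with coefficients in any $\Lambda$-module. We will use the theorem in this form.

Let $\cU_n$ be the following complex of free $R$-modules with $G_n$-action. A basis in degree $p$ consists of the sequences $(V_0,\ldots,V_p)$ of subspaces with $k^n=V_0\oplus\cdots\oplus V_p$ and $V_1,\ldots,V_p\neq0$. The subspace $V_0$ may be zero. The boundary is
\begin{multline*}
d(V_0,\ldots,V_p)=\sum_{i=0}^{p-1}(-1)^i(V_0,\ldots,V_i\oplus V_{i+1},\ldots,V_p)\\
+(-1)^p\tau^{\dim V_p}(V_p\oplus V_0,V_1,\ldots,V_{p-1}).
\end{multline*}

\begin{prop}\label{prop:model}
For every $\Z[A^\times]$-module $N$ there is an isomorphism, natural in $N$,
\[
\Ho_\bullet(\GL_n(A),N)\cong\Ho_\bullet(G_n,\cU_n\otimes_RN).
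\]
The block sum $\GL_n(A)\times G_m\to\GL_{n+m}(A)$ corresponds to the map $\cU_n\to\cU_{n+m}$ which replaces $V_0$ by $V_0\oplus k^m$.
\end{prop}

\begin{proof}
A \emph{lattice} is a finitely generated $k[t]$-submodule of $A^n$ which generates $A^n$ over $A$. Let $X$ be the simplicial set whose $p$-simplices are the chains of lattices $L_0\supset\cdots\supset L_p\supset tL_0$. It is contractible, by an argument of Quillen \cite{Gr}. Indeed, fix a lattice $L'$ and put $f_m(L)=L+t^mL'$. The simplices
\[
(f_mL_0,\ldots,f_mL_i,f_{m+1}L_i,\ldots,f_{m+1}L_p)
\]
form a homotopy between $f_m$ and $f_{m+1}$. On a finite subcomplex, $f_m$ is the inclusion for $m\gg0$ and is constant for $m\ll0$.

Let $X'_p$ be the set of sequences $(W_0,\ldots,W_p)$ of $k$-subspaces of $A^n$, possibly zero, such that $\bigoplus_i A\otimes_kW_i\to A^n$ is an isomorphism. These sets form a simplicial set. Degeneracies insert a zero, the face $d_i$ adds $W_i$ to $W_{i+1}$ for $i<p$, and
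\[
d_p(W_0,\ldots,W_p)=(t^{-1}W_p\oplus W_0,W_1,\ldots,W_{p-1}).
\]
The formula
\[
L_i=k[t]\cdot(tW_0+\cdots+tW_i+W_{i+1}+\cdots+W_p)
\]
defines a $\GL_n(A)$-equivariant simplicial map $X'\to X$.

Lattices are free over $k[t]$, so in both $X'_p$ and $X_p$ the orbits are classified by the sequence of dimensions of the $W_i$. For a simplex with $\bigoplus W_i=k^n$, the map on stabilizers is an inclusion $L\subset\Gamma_P$ as in Theorem \ref{thm:levi}. Hence, with $C(-)$ denoting normalized chains, the maps
\[
C(X')\otimes N\to C(X)\otimes N\to N
\]
induce isomorphisms on the homology of $\GL_n(A)$.

Let $K$ be the kernel of the evaluation $\GL_n(A)\to G_n$ at $t=1$. It acts freely on $X'_p$, and each orbit contains exactly one simplex with $\bigoplus W_i=k^n$. The element of $K$ which moves a simplex to this position is the $A$-linear extension of the evaluation map $\bigoplus W_i\to k^n$. For the last face of $(V_0,\ldots,V_p)$, this element has determinant $t^{\dim V_p}$. Thus $(C(X')\otimes N)_K=\cU_n\otimes_RN$, and the isomorphism follows.

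Replacing $W_0$ by $W_0\oplus k^m$ is a simplicial map which is equivariant for the block sum. This gives the last assertion. The compatibility holds on the level of chains, so it applies to relative homology too.
\end{proof}

\section{Milnor-Witt $K$-theory and $\Ho_n$ of $\SL_n$}\label{sec:mw}

Let $F$ be an infinite field. We refer to \cite[Chapter 3]{Mo12} for the graded ring $\KMW_\bullet(F)$, generated by symbols $[a]$ of degree $1$ and an element $\eta$ of degree $-1$. A unit $a$ acts on it as $\an{a}=1+\eta[a]$. We put $h=1+\an{-1}$.

By a theorem of Morel (\cite{Mo04}; see \cite[Theorem 3.1]{Car} for characteristic $2$), $\KMW_n(F)/h$ is the $n$-th power $I^n(F)$ of the fundamental ideal of the Witt ring, and $\eta$ induces the inclusion $I^n(F)\subset I^{n-1}(F)$. So there is an exact sequence
\begin{equation}\label{eq:morel}
0\to\KMW_n(F)/h\xrightarrow{\ \eta\ }\KMW_{n-1}(F)\to\KM_{n-1}(F)\to0 .
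\end{equation}
There is a residue map $\delta_t:\KMW_n(k(t))\to\KMW_{n-1}(k)$ which lifts the tame symbol (\cite[Theorem 3.15]{Mo12}). It satisfies $\delta_t(x)=0$ and $\delta_t([t]x)=x$ for $x\in\KMW_\bullet(k)$.

For $m\geq0$ put
\[
M_m(F)=\Ho_m(\GL_m(F),\GL_{m-1}(F);\Z[F^\times]),
\]
where $\GL_{-1}$ is taken to have zero chain complex. Then $M_0(F)$ is the group ring, $M_1(F)$ is its augmentation ideal, and $M_2(F)=\Ho_2(\SL_2(F))$.

Part (1) of the next theorem is due to Schlichting \cite[sections 3--5]{Sch}, following Hutchinson and Tao \cite{HT} in characteristic zero. Part (2) is due to Suslin (see \cite{NS}). Both isomorphisms are constructed from the complexes of frames in $F^m$ and their products, with coefficients $\Z[F^\times]$ and $\Z$ respectively.

\begin{thm}\label{thm:field}
\begin{enumerate}
\item The group $\Ho_d(\GL_m(F),\GL_{m-1}(F);\Z[F^\times])$ is zero for $d<m$. For $m\geq2$ there is a natural $\Z[F^\times]$-linear isomorphism $M_m(F)\cong\KMW_m(F)$. The block sum $\Ho_2(\SL_2(F))\otimes M_{m-2}(F)\to M_m(F)$ is multiplication of symbols up to a unit, and so is surjective.
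\item The group $\Ho_d(\GL_m(F),\GL_{m-1}(F))$ is zero for $d<m$ and is $\KM_m(F)$ for $d=m$. The symbol $\{a_1,\ldots,a_m\}$ is the product of the classes $a_i\in\Ho_1(F^\times)$. Up to sign, the augmentation $\Z[F^\times]\to\Z$ induces the usual surjection $M_m(F)\to\KM_m(F)$.
\end{enumerate}
\end{thm}

We need one further fact. In the Matsumoto-Moore description of $\Ho_2(\SL_2(k))$, the image of $a\wedge b\in\Ho_2(T)$ is the commutator $[a][b]-[b][a]=h[a][b]$ (compare \cite[section 4]{H15}). This identity holds in every characteristic. Therefore
\begin{equation}\label{eq:torus}
h\cdot\Ho_2(\SL_2(k))=\operatorname{Im}\bigl(\Ho_2(T)\to\Ho_2(\SL_2(k))\bigr).
\end{equation}

\section{The $n$-th homology of $\SL_n(k[t,t^{-1}])$}\label{sec:hn}

Fix $n\geq2$ and write $H=\Ho_n(\SL_n(A),\SL_{n-1}(A))$ and $M_m=M_m(k)$. Let $j:M_n\to H$ be induced by the inclusion $k\subset A$. It is split by evaluation at $t=1$. Let $\Delta$ be the composite
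\[
H\to M_n(k(t))\cong\KMW_n(k(t))\xrightarrow{\ \delta_t\ }\KMW_{n-1}(k).
\]
This section is devoted to the proof of the following theorem.

\begin{thm}\label{thm:hn}
Let $k$ be an infinite field and $n\geq2$. Then $\Ho_d(\SL_n(A),\SL_{n-1}(A))=0$ for $d<n$. Evaluation at $t=1$ and $\Delta$ together give an isomorphism
\[
\Ho_n(\SL_n(A),\SL_{n-1}(A))\cong\KMW_n(k)\oplus\KMW_{n-1}(k).
\]
\end{thm}

We filter $\cU_n$ in the manner of Quillen's rank filtration. Let $F_r\cU_n$ be spanned by the sequences with $\dim(V_1\oplus\cdots\oplus V_p)\leq r$. The maps $\cU_n\to\cU_{n+m}$ preserve this filtration. Taking $N=\Z[A^\times]$ in Proposition \ref{prop:model}, we obtain a spectral sequence converging to $\Ho_\bullet(\SL_n(A),\SL_{n-1}(A))$. Write $E^1_r(d)$ for the term of filtration $r$ and total degree $d$.

\begin{lem}\label{lem:e1}
We have $E^1_r(d)=0$ for $d<n$. Furthermore
\[
E^1_0(n)=M_n\otimes R,\qquad E^1_1(n)=\KM_{n-1}(k)\otimes R,\qquad E^1_r(n)=0\quad(r\geq2).
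\]
\end{lem}

\begin{proof}
Let $\cB_r$ be the complex with basis in degree $p$ the ordered decompositions $(V_1,\ldots,V_p)$ of $k^r$ into nonzero subspaces. Its boundary is the alternating sum of the maps which add adjacent terms. The first and last faces in $\cU_n$ lower the filtration. So $F_r\cU_n/F_{r-1}\cU_n$ is induced from the complex $\cB_r\otimes R$ of $G_r\times G_{n-r}$-modules. Thus $E^1_r$ is the abutment of a spectral sequence with terms
\[
\Ho_a\bigl(G_r,\ \cB_r\otimes\Ho_b(G_{n-r},G_{n-r-1};\Lambda)\bigr)\otimes R,\qquad a+b=d.
\]

For $r\geq1$, taking partial sums maps $\cB_r$ to the augmented chain complex of the Tits building of $k^r$, shifted up by two. This map is bijective on orbits of basis elements, and on stabilizers it gives inclusions $L\subset P$. Theorem \ref{thm:levi} and the Solomon-Tits theorem show that
\[
\Ho_a(G_r,\cB_r\otimes M)\cong\Ho_{a-r}(G_r,\St_r\otimes M)
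\]
for every $\Lambda$-module $M$. Here $\St_r$ is the Steinberg module, with $\St_0=\St_1=\Z$.

By Theorem \ref{thm:field}, it follows that $E^1_r(d)=0$ for $d<n$ and that
\[
E^1_r(n)=(\St_r\otimes M_{n-r})_{G_r}\otimes R .
\]
For $r\geq2$ this is zero, because $(\St_r)_{\SL_r(k)}=0$ (see \cite{LS}). For $r=1$ we use $(M_{n-1})_{k^\times}=\Ho_{n-1}(G_{n-1},G_{n-2})=\KM_{n-1}(k)$.
\end{proof}

This proves the vanishing statement in the theorem. Let $H'$ be the $R$-submodule of $H$ generated by $j(M_n)$. The lemma also gives a surjection
\begin{equation}\label{eq:onto}
\KM_{n-1}(k)\otimes R=E^1_1(n)\longrightarrow H/H'
\end{equation}
which kills the image of $d^1$.

\begin{lem}\label{lem:products}
\begin{enumerate}
\item The block sum $\Ho_2(\SL_2(A))\otimes M_{n-2}\to H$ is surjective.
\item $\tau$ acts trivially on $H/H'$.
\item $\tau^2-1$ and $(\tau-1)h$ annihilate $H'$.
\end{enumerate}
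\end{lem}

\begin{proof}
Let $\widetilde E$ be the spectral sequence of the filtered complex $\cU_2$ which converges to the absolute homology
\[
\Ho_\bullet(\SL_2(A))=\Ho_\bullet(\SL_2(k),\cU_2).
\]
We have $\widetilde E^1_1(2)=\Ho_1(T)\otimes R=k^\times\otimes R$. This term consists of permanent cycles, since $\widetilde E^1_0(1)=\Ho_1(\SL_2(k))\otimes R=0$.

Block sum with a cycle representing $x\in M_{n-2}$ gives a map of spectral sequences $\widetilde E\to E$ which raises degrees by $n-2$. On $\widetilde E^1_1(2)$ it is, up to sign, the $R$-linear map $a\mapsto\{a\}\bar x$, where $\bar x$ is the image of $x$ in $\KM_{n-2}(k)$. These products generate $E^1_1(n)$. By Theorem \ref{thm:field}, $H'$ is also generated by products. This proves (1).

For (2) it is now enough to show that $(1-\tau)\widetilde E^1_1(2)$ lies in the image of $d^1$. Let $\ell_1,\ell_2$ be the coordinate axes of $k^2$. Then
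\[
d(0,\ell_1,\ell_2)=(\ell_1,\ell_2)-(0,k^2)+\tau(\ell_2,\ell_1),\qquad d(0,k^2)\in F_0\cU_2.
\]
Let $s\in T$. As $\SL_2(k)$ is perfect, $[s]$ is the boundary of a $2$-chain $c$ in its bar complex. For a suitable sign, the chain $[s]\otimes(0,\ell_1,\ell_2)\pm c\otimes(0,k^2)$ is a cycle modulo $F_1$. Its image under $d^1$ is, up to sign,
\[
[s]\otimes(\ell_1,\ell_2)+\tau\,[s]\otimes(\ell_2,\ell_1).
\]
The matrix $w$ exchanges the axes and inverts $s$. So this class equals $(1-\tau)\,[s]\otimes(\ell_1,\ell_2)$, which proves (2).

By Theorem \ref{thm:field}, $H'$ is generated over $R$ by products $y\cdot x$, where $x\in M_{n-2}$ and $y\in\Ho_2(\SL_2(A))$ comes from $\Ho_2(\SL_2(k))$. The product is $\Z[A^\times]$-linear in $y$, and $\tau^2y=y$. By \eqref{eq:torus} the class $hy$ comes from $T$, which commutes with $\operatorname{diag}(t,1)$. Hence $\tau hy=hy$, and (3) follows.
\end{proof}

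\begin{proof}[Proof of Theorem \ref{thm:hn}]
Since $\Delta j=0$, we must show that $\Delta$ induces an isomorphism $H/j(M_n)\to\KMW_{n-1}(k)$.

By Lemma \ref{lem:products}(3), the map $x\mapsto(\tau-1)j(x)$ induces a surjection $\KMW_n(k)/h\to H'/j(M_n)$. Moreover
\[
\Delta\bigl((\tau-1)j(x)\bigr)=\delta_t(\eta[t]x)=\eta x .
\]
By \eqref{eq:morel}, $\Delta$ therefore maps $H'/j(M_n)$ isomorphically onto the kernel of $\KMW_{n-1}(k)\to\KM_{n-1}(k)$.

It remains to show that the induced map $\bar\Delta:H/H'\to\KM_{n-1}(k)$ is bijective. By Lemma \ref{lem:products}(2), the map \eqref{eq:onto} restricts to a surjection $\KM_{n-1}(k)\to H/H'$. It suffices to show that its composite with $\bar\Delta$ is plus or minus the identity.

The map $\bar\Delta$ is obtained by passing to $\Ho_n(\GL_n(A),\GL_{n-1}(A))$, then to $\KM_n(k(t))$, and taking the tame symbol. So we may compute in the spectral sequence with coefficients $N=\Z$, where filtration $0$ again comes from $k$ and has trivial tame symbol. For $n=1$ the simplicial set $X'$ is a line on which $t$ acts by translation. Thus $(0,k)\in\cU_1\otimes_R\Z$ is a cycle representing $t^{\pm1}\in\Ho_1(A^\times)$. Its product with
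\[
x\in\Ho_{n-1}(G_{n-1},G_{n-2})=\KM_{n-1}(k)
\]
has filtration $1$ and represents $\pm x\in E^1_1(n)$. The image of this product in $\KM_n(k(t))$ is $\pm\{t\}x$, whose tame symbol is $\pm x$. The signs do not depend on $x$, and the proof is complete.
\end{proof}

\section{Scissors congruence groups and the common basis complex}\label{sec:scg}

\subsection{The refined scissors congruence group}\label{sec:rp}
Write $G=\SL_2(k)$ and $\bar G=G/\{\pm1\}$. Let $L_q$ be the free abelian group on the $(q+1)$-tuples of distinct points of $\mathbb{P}^1(k)$. With the simplicial boundary, $L_\bullet$ is a resolution of $\Z$.

By \cite{H13}, the cokernel of $(L_4)_G\to(L_3)_G$ is the module $\RP(k)$ defined by the refined five-term relation. Up to sign, its map to $(L_2)_G=\Z[k^\times/(k^\times)^2]$ is the homomorphism $\lambda_1:[a]\mapsto(\an{a}-1)(\an{1-a}-1)$. By definition $\RP_1(k)=\operatorname{Ker}\lambda_1$.

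Put $Z_1=\operatorname{Ker}(L_1\to L_0)$. The modules $L_q$ with $q\geq2$ form a free resolution of $Z_1$ over $\bar G$. Hence
\begin{equation}\label{eq:rp}
\RP_1(k)=\Ho_3\bigl((L_\bullet)_G\bigr)=\Ho_1(\bar G,Z_1).
\end{equation}

\subsection{The module $\cS_n$}
Let $V$ be a vector space of dimension $n\geq1$. A \emph{partial decomposition} of $V$ is a nonempty set of nonzero subspaces whose sum is direct. It is a \emph{decomposition} if this sum is $V$. We write $\sigma\leq\sigma'$ if every member of $\sigma$ is contained in a member of $\sigma'$. Let $\hat\cD(V)\subset\hat\cP(V)$ be the posets of decompositions and of partial decompositions. Removing the greatest element $\{V\}$ leaves posets $\cD(V)\subset\cP(V)$.

The following theorem combines the connectivity theorem of Miller, Patzt and Wilson \cite{MPW} with work of Br\"uck, Piterman and Welker (see \cite[Corollary 1.2]{BPW}).

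\begin{thm}\label{thm:cb}
The poset $\cP(V)$ has dimension $2n-3$ and has the homotopy type of a wedge of spheres of that dimension. It is $\GL(V)$-equivariantly homotopy equivalent to the common basis complex of $V$.
\end{thm}

We put $\cS(V)=\widetilde\Ho_{2n-3}(\cP(V))$ and $\cS_n=\cS(k^n)$. In particular $\cS_1=\Z$.

\begin{exa}\label{exa:two}
The poset $\cP(k^2)$ is the barycentric subdivision of the complete graph on $\mathbb{P}^1(k)$. So there is an exact sequence
\[
0\to\Z[G/N_G(T)]\to Z_1\to\cS_2\to0,
\]
in which the trivial coset maps to $(0,\infty)+(\infty,0)$. The first map is injective on coinvariants, since this element has image $2$ in $(L_1)_G=\Z$. Also $\Ho_1(N_G(T))$ is killed by $4$. From \eqref{eq:rp} we get
\[
\Ho_1(\SL_2(k),\cS_2)[\tfrac12]\cong\RP_1(k)[\tfrac12].
\]
\end{exa}

\subsection{Decompositions and partial decompositions}
Consider the relative chain complexes
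\[
Y(V)=C(\hat\cD(V),\cD(V)),\qquad Y'(V)=C(\hat\cP(V),\cP(V)).
\]
By Theorem \ref{thm:cb}, the inclusion of $\cS(V)$ as the cycles of degree $2n-2$ is a quasi-isomorphism to $Y'(V)$.

The next lemma is modelled on the comparison of split and ordinary buildings by Galatius, Kupers and Randal-Williams \cite{GKRW}. We include a proof because we need twisted coefficients.

\begin{lem}\label{lem:compare}
For every $\Lambda$-module $M$, the inclusion $Y(V)\subset Y'(V)$ induces an isomorphism
\[
\Ho_\bullet(\GL(V),Y(V)\otimes M)\cong\Ho_\bullet(\GL(V),Y'(V)\otimes M).
\]
\end{lem}

\begin{proof}
We may assume $n\geq2$, and we omit $V$ from the notation. The quotient $Y'/Y$ is a shift of $C(\cP,\cD)$. We must show that $\Ho_\bullet(\GL(V),C(\cP,\cD)\otimes M)=0$.

The subposet $\cD$ is closed upwards in $\cP$. So $C(\cP,\cD)$ is the total complex of a double complex with basis the chains
\[
\sigma_0<\cdots<\sigma_a<\pi_1<\cdots<\pi_b,\qquad a,b\geq0,\quad\sigma_i\notin\cD,\quad\pi_i\in\cD .
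\]
For $\pi\in\hat\cD$, call a subspace \emph{$\pi$-graded} if it is the sum of its intersections with the members of $\pi$. Taking spans maps the poset $\{\sigma\in\cP\setminus\cD:\sigma\leq\pi\}$ to the poset of proper nonzero $\pi$-graded subspaces. This map is a homotopy equivalence, because it has a right adjoint: send $U$ to the set of nonzero intersections $U\cap W$ with $W\in\pi$.

Apply this with $\pi=\pi_1$, or with $\pi=\{V\}$ when $b=0$. We obtain an equivariant quasi-isomorphism from $C(\cP,\cD)$ to a double complex with basis the pairs
\[
(\mathcal F,\ \pi_1<\cdots<\pi_b).
\]
Here $\mathcal F$ is a flag of $a+1$ proper nonzero subspaces. The $\pi_i$ lie in the poset $\cD^{\mathcal F}$ of those $\pi\in\cD$ for which all members of $\mathcal F$ are $\pi$-graded. For fixed $\mathcal F$ we see the augmented chain complex of $\cD^{\mathcal F}$. Let $P$ be the stabilizer of $\mathcal F$. By Shapiro's Lemma it suffices to prove that
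\begin{equation}\label{eq:flag}
\Ho_\bullet(P,C(\cD^{\mathcal F})\otimes M)\to\Ho_\bullet(P,M)
\end{equation}
is an isomorphism.

Choose a decomposition $\rho\in\cD$ which splits $\mathcal F$, and let $L\subset P$ be the corresponding Levi subgroup. Let $\cD^\rho\subset\cD^{\mathcal F}$ consist of the decompositions all of whose members are $\rho$-graded. For $\pi\in\cD^\rho$, the nonzero intersections of members of $\pi$ and of $\rho$ form an element $\pi\wedge\rho\in\cD^\rho$. The inequalities $\pi\geq\pi\wedge\rho\leq\rho$ show that $\cD^\rho$ is contractible. Thus the analogue of \eqref{eq:flag} for $(L,\cD^\rho)$ is an isomorphism. By Theorem \ref{thm:levi}, it remains to show that $(L,\cD^\rho)\subset(P,\cD^{\mathcal F})$ induces an isomorphism on equivariant homology with coefficients in $M$.

Passing to associated graded spaces for $\mathcal F$ gives a retraction $\cD^{\mathcal F}\to\cD^\rho$, equivariant for the projection $P\to L$. Let $\pi_1<\cdots<\pi_b$ be a chain in $\cD^{\mathcal F}$. Split the flag $W\cap\mathcal F$ for each $W\in\pi_1$, and add these splittings to get a splitting of $\mathcal F$. Some element of $P$ carries it to $\rho$, and hence carries the chain into $\cD^\rho$. Together with the retraction, this shows that the inclusion is bijective on orbits of chains.

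Now take a chain in $\cD^\rho$. By the retraction, its stabilizers in $P$ and in $L$ induce the same group of permutations of $\pi_1$. The kernels of these actions are $\prod_{W\in\pi_1}P_W$ and $\prod_{W\in\pi_1}L_W$, where $P_W\subset\GL(W)$ is the stabilizer of $W\cap\mathcal F$ and $L_W$ is a Levi subgroup of it. Applying Theorem \ref{thm:levi} to one factor at a time, we find that the kernels have the same homology with coefficients in $M$. So do the two stabilizers, and the lemma follows.
\end{proof}

\section{The eigenspaces in the homology of $\SL_n(k[t,t^{-1}])$}\label{sec:eigen}

We can now prove the main result. Here $\Z[\frac1n,\zeta_n]$ denotes $\Z[\frac1n][\tau]/(\Phi_n(\tau))$.

\begin{thm}\label{thm:eigen}
Let $k$ be an infinite field and $n\geq2$.
\begin{enumerate}
\item For every $d$ there is a natural isomorphism of $\Z[A^\times]$-modules
\[
\Ho_d(\SL_n(A),\Z[\tfrac1n])^{(n)}\cong\Ho_{d-2n+2}(\SL_n(k),\cS_n)\otimes\Z[\tfrac1n,\zeta_n].
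\]
\item If $e\mid n$ and $d<2n-2n/e$, then $\Ho_d(\SL_n(A),\Z[\frac1n])^{(e)}=0$.
\end{enumerate}
\end{thm}

The idea is to cover $\cU_n$ by chain complexes of tori, one for each decomposition of $k^n$. When $\tau$ is a primitive $n$-th root of unity, all but one of these complexes are acyclic. Posets of decompositions play a similar role in the filtrations of Arone and Lesh \cite{AL}.

\subsection{Preliminaries}
For $\pi\in\hat\cD=\hat\cD(k^n)$, let $\cU^\pi\subset\cU_n$ be spanned by the sequences $(V_0,\ldots,V_p)$ in which each $V_i$ is a sum of members of $\pi$. If $\pi'\leq\pi$ then $\cU^\pi\subset\cU^{\pi'}$.

\begin{lem}\label{lem:koszul}
The complex $\cU^\pi$ is homotopy equivalent over $R$ to the tensor product of the two-term complexes
\[
R\xrightarrow{\ 1-\tau^{\dim W}\ }R,\qquad W\in\pi,
\]
placed in degrees $1$ and $0$.
\end{lem}

\begin{proof}
Allow zero terms in $(V_0,\ldots,V_p)$. Such a sequence is then the same thing as a function $\pi\to\{0,\ldots,p\}$. Hence $\cU^\pi$ is the normalization of a degreewise tensor product of simplicial $R$-modules, one for each $W\in\pi$. The normalization of the factor belonging to $W$ has basis $(W)$ and $(0,W)$, with $d(0,W)=(1-\tau^{\dim W})(W)$. Now apply the Eilenberg-Zilber theorem.
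\end{proof}

Let $\SL_n(k)_\pi$ be the stabilizer of $\pi$. It may permute members of $\pi$ of equal dimension. It acts on $\cU^\pi$ and on $\cS_\pi=\bigotimes_{W\in\pi}\cS(W)$.

\begin{prop}\label{prop:ss}
There is a spectral sequence of $\Z[A^\times]$-modules, with columns indexed by $r=1,\ldots,n$, which converges to $\Ho_\bullet(\SL_n(A),\Z)$. Its first page in column $r$ and total degree $d$ is
\[
\bigoplus_\pi\Ho_{d-2n+2r}\bigl(\SL_n(k)_\pi,\ \cU^\pi\otimes\cS_\pi\bigr).
\]
The sum has one decomposition $\pi$ for each partition of $n$ into $r$ parts.
\end{prop}

\begin{proof}
Form the double complex whose $q$-th column is
\[
\bigoplus_{\pi_q<\cdots<\pi_0}\cU^{\pi_0},
\]
the sum being over chains in $\hat\cD$. The horizontal boundary is the alternating sum of the deletions, where deleting $\pi_0$ uses the inclusion $\cU^{\pi_0}\subset\cU^{\pi_1}$.

This double complex is a $G_n$-equivariant resolution of $\cU_n$. To see this, let $v$ be a basis element of $\cU_n$, and let $\pi(v)$ be the set of its nonzero terms. Then $v\in\cU^\pi$ if and only if $\pi\leq\pi(v)$. So the part of a row which lies over $v$ is the chain complex of the contractible poset $\hat\cD_{\leq\pi(v)}$.

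The chains for which $\pi_0$ has at least $r$ members span a subcomplex. The $r$-th quotient of this filtration is
\[
\bigoplus_{|\pi|=r}\cU^\pi\otimes C(\hat\cD_{\leq\pi},\hat\cD_{<\pi}).
\]
Now $\hat\cD_{\leq\pi}=\prod_{W\in\pi}\hat\cD(W)$. A chain lies in $\hat\cD_{<\pi}$ exactly when one of its projections lies in the corresponding $\cD(W)$. So the shuffle map is a quasi-isomorphism
\[
\bigotimes_{W\in\pi}Y(W)\to C(\hat\cD_{\leq\pi},\hat\cD_{<\pi}).
\]
It is equivariant for the stabilizer $G_\pi$ of $\pi$ in $G_n$, with the usual signs for permutations of the factors.

Tensor with $\Lambda$ and take the homology of $G_n$. By Proposition \ref{prop:model} and Shapiro's Lemma, we get a spectral sequence converging to $\Ho_\bullet(\SL_n(A))$ in which the orbit of $\pi$ contributes
\[
\Ho_\bullet\Bigl(G_\pi,\ \cU^\pi\otimes\Lambda\otimes\bigotimes_{W\in\pi}Y(W)\Bigr).
\]

The normal subgroup $\prod_W\GL(W)$ of $G_\pi$ acts trivially on $\cU^\pi$. By Lemma \ref{lem:compare}, applied to one factor at a time, the inclusion $\bigotimes Y(W)\subset\bigotimes Y'(W)$ induces an isomorphism on the homology of this subgroup. It therefore does so for $G_\pi$. Finally, $\bigotimes Y'(W)$ is equivariantly quasi-isomorphic to $\cS_\pi$ placed in degree
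\[
\sum_{W\in\pi}(2\dim W-2)=2n-2r.
\]
No signs appear in the action, since each factor has even degree. A last application of Shapiro's Lemma removes $\Lambda$ and replaces $G_\pi$ by $\SL_n(k)_\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eigen}}
Let $e\mid n$. Let $R_e$ be obtained from $R$ by inverting $n$ and all $1-\tau^i$ with $0<i<n$ and $e\nmid i$. If $\zeta\neq1$ is an $n$-th root of unity, then $1-\zeta$ divides $n$ in $\Z[\zeta]$. Hence
\[
R_e/(\tau^n-1)=\prod_{e\mid e'\mid n}\Z[\tfrac1n][\tau]/(\Phi_{e'}(\tau)),
\]
and so
\[
\Ho_d(\SL_n(A))\otimes_RR_e=\bigoplus_{e\mid e'\mid n}\Ho_d(\SL_n(A),\Z[\tfrac1n])^{(e')}.
\]

Apply the exact functor $-\otimes_RR_e$ to the spectral sequence of Proposition \ref{prop:ss}. By Lemma \ref{lem:koszul}, $\cU^\pi\otimes_RR_e$ is acyclic unless $e$ divides the dimension of every member of $\pi$. Only the columns with $r\leq n/e$ survive. They vanish in total degrees below $2n-2n/e$, which proves (2).

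If $e=n$, only the term with $\pi=\{k^n\}$ survives. In that case $\cU^\pi$ has trivial action and is a resolution of the free abelian group $R/(\tau^n-1)$. The surviving term is therefore
\[
\Ho_{d-2n+2}(\SL_n(k),\cS_n)\otimes R_n/(\tau^n-1).
\]
Since $R_n/(\tau^n-1)=\Z[\frac1n,\zeta_n]$, this proves (1). \qed

\section{The third integral homology of $\SL_2(k[t,t^{-1}])$}\label{sec:h3}

\begin{thm}\label{thm:h3}
For every infinite field $k$ there is a natural exact sequence
\[
0\to\cE(k)\to\Ho_3(\SL_2(A),\Z)\to\Ho_3(\SL_2(k),\Z)\oplus\RP_1(k)\to0
\]
with the following properties.
\begin{enumerate}
\item $2\cE(k)=0$.
\item If $\operatorname{char}k=2$, or if $k$ is quadratically closed, then $\cE(k)=0$.
\item If $\operatorname{char}k\neq2$, then $\dim_{\F_2}\cE(k)\geq\dim_{\F_2}k^\times/(k^\times)^2$.
\end{enumerate}
\end{thm}

\subsection{The map to $\RP_1(k)$}
We keep the notation of section \ref{sec:rp}, and put $\St=\operatorname{Ker}(L_0\to\Z)$. Let $C_t$ be conjugation by $\operatorname{diag}(t,1)$.

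The group $\SL_2(A)$ is the amalgam of $\SL_2(k[t])$ and its image under $C_t$ along their intersection (see \cite[section 2]{H15}). By Theorem \ref{thm:levi}, the map $G*_TG\to\SL_2(A)$ given by the inclusion and by $C_t$ is a homology isomorphism. Excision and evaluation at $t=1$ give
\[
\Ho_d(\SL_2(A))\cong\Ho_d(G)\oplus\Ho_d(G,T).
\]
A relative cycle $x$ of $(G,T)$ corresponds here to the cycle $C_t(x)-x$. Moreover
\[
\Ho_d(G,T)=\Ho_d(G,B)=\Ho_{d-1}(G,\St).
\]

The exact sequence $0\to Z_1\to L_1\to\St\to0$, in which $L_1=\Z[G/T]$, gives an exact sequence
\begin{multline}\label{eq:long}
\Ho_2(T)\xrightarrow{f}\Ho_2(G,\St)\xrightarrow{\partial}\Ho_1(G,Z_1)\xrightarrow{g}T\\
\to\Ho_1(G,\St)\xrightarrow{\partial}\Ho_0(G,Z_1)\xrightarrow{\deg}\Z .
\end{multline}
We define
\[
\theta:\Ho_2(G,\St)\xrightarrow{\partial}\Ho_1(G,Z_1)\to\Ho_1(\bar G,Z_1)=\RP_1(k),\qquad\cE(k)=\operatorname{Ker}\theta .
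\]

\begin{rem}
Up to sign, $\theta$ lifts the map used by Hutchinson to prove \eqref{eq:h3}. Indeed, the composite of $\theta$ with $\Ho_3(G)\to\Ho_3(G,B)$ is the edge homomorphism to $\Ho_3((L_\bullet)_G)$, and $\theta$ is natural and equivariant for the units of the field. So the image of $C_t(x)-x$ in $\RP_1(k(t))$ is $(\an{t}-1)\theta(x)$. The residue map of \cite{H15} sends this to the class of $\theta(x)$.
\end{rem}

If $M$ is a $\bar G$-module, the multiplication $\{\pm1\}\times G\to G$ gives an operation
\[
\varepsilon:\Ho_q(G,M)\to\Ho_{q+1}(G,M),
\]
the product with the class of $-1$ in $\Ho_1(\{\pm1\})$. It satisfies $2\varepsilon=0$, it commutes with connecting maps, and it is zero in characteristic $2$. The next lemma uses the description of $\Ho_1(G,Z_1)$ found in \cite{MT1} and \cite{TP}.

\begin{lem}\label{lem:gens}
The map $\theta$ is surjective, and
\[
\cE(k)=f(\Ho_2(T))+\varepsilon(\Ho_1(G,\St)).
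\]
Furthermore $2f=0$.
\end{lem}

\begin{proof}
The Hochschild-Serre spectral sequence for $G\to\bar G$ gives an exact sequence
\[
\Ho_0(G,Z_1)\xrightarrow{\varepsilon}\Ho_1(G,Z_1)\to\RP_1(k)\to0 .
\]
The image of $g$ lies in the kernel of $\Ho_1(G,L_1)\to\Ho_1(G,L_0)$, which is the map $a\mapsto a^{\pm2}$ on $k^\times$. So $g$ takes values in $\{\pm1\}$. Also $g(\varepsilon z)=(-1)^{\deg z}$, and the boundary $z_0$ of a triple of points has degree $1$. Any element of $\Ho_1(G,Z_1)$ can thus be moved into $\operatorname{Ker}g=\operatorname{Im}\partial$ by adding a multiple of $\varepsilon z_0$. Hence $\theta$ is surjective.

Both $f(\Ho_2(T))$ and $\varepsilon(\Ho_1(G,\St))$ lie in $\cE(k)$, by the two exact sequences. Conversely, let $x\in\cE(k)$, so that $\partial x=\varepsilon z$ for some $z$. In characteristic $2$ we may take $z=0$. Otherwise $\deg z$ is even, because $g\partial=0$, and we may replace $z$ by $z-(\deg z)z_0$. In either case we may assume $\deg z=0$. Then $z=\partial y$ for some $y\in\Ho_1(G,\St)$, and $x-\varepsilon y\in\operatorname{Im}f$.

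Finally, $f$ is induced by the $T$-invariant element $(\infty)-(0)$ of $\St$. The matrix $w$ changes the sign of this element and acts trivially on $\Ho_2(T)=k^\times\wedge k^\times$. Since $w$ acts trivially on $\Ho_2(G,\St)$, we get $f=-f$.
\end{proof}

This establishes the exact sequence of Theorem \ref{thm:h3}, and property (1).

\subsection{Vanishing of $\cE(k)$}
Suppose that every element of $k$ is a square. Then $(L_2)_G=\Z$, so $\deg$ is injective. By \eqref{eq:long}, $\Ho_1(G,\St)$ is a quotient of $k^\times$. Thus $\Ho_1(G,\St)$ and $\Ho_2(T)$ are both $2$-divisible, and Lemma \ref{lem:gens} gives $\cE(k)=0$.

Suppose next that $\operatorname{char}k=2$. We must show that $f(a\wedge b)=0$ for $a,b\in T$. Let $\Pi=\Z^2\rtimes\Z/2$, where the generator of $\Z/2$ acts by $-1$. Let $\Z^-$ be the sign module of $\Pi$. Since $w^2=1$, there is a homomorphism $\Pi\to G$ sending the basis of $\Z^2$ to $a,b$ and the generator of $\Z/2$ to $w$. The map $\Z^-\to\St$, $1\mapsto(\infty)-(0)$, is equivariant. The class $f(a\wedge b)$ lies in the image of the induced map
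\[
\Ho_2(\Pi,\Z^-)\to\Ho_2(G,\St).
\]

The action of $\Pi$ on the plane is free away from $\frac12\Z^2$, whose points have stabilizers of order $2$. The quotient $\Sigma$ of the free part is a sphere with four punctures. By Lefschetz duality,
\[
\Ho_2^{\Pi}(\mathbb{R}^2,\tfrac12\Z^2;\Z^-)\cong\Ho^0(\Sigma,\Z^-)=0,
\]
since the local system is nontrivial. So $\Ho_2(\Pi,\Z^-)$ is generated by the images of the groups $\Ho_2(J,\Z^-)$, with $J\subset\Pi$ of order $2$.

Such a group $J$ exchanges $0$ and $\infty$. Thus the sequence $0\to\Z^-\to\Z[J]\to\Z\to0$ maps to $0\to\St\to L_0\to\Z\to0$. Its connecting map $\Ho_3(J)\to\Ho_2(J,\Z^-)$ is an isomorphism. The image of $\Ho_2(J,\Z^-)$ in $\Ho_2(G,\St)$ is therefore the image of
\[
\Ho_3(J)\to\Ho_3(G)\to\Ho_3(G,B).
\]
This is zero, because an involution in characteristic $2$ is unipotent and so is conjugate to an element of $B$. Property (2) follows.

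\subsection{The lower bound}
Now let $\operatorname{char}k\neq2$, and let $\mu$ be the group of roots of unity in $k$. Consider the connecting map
\[
\delta:\Ho_3(G,T)\to\Ho_2(T)=k^\times\wedge k^\times .
\]
As $G$ is perfect, each $a\in k^\times=\Ho_1(G,L_0)$ is the image of some $y\in\Ho_1(G,\St)$. Then $\varepsilon y\in\cE(k)$ and $\delta(\varepsilon y)=(-1)\wedge a$.

A finitely generated subgroup of $k^\times$ is the product of a finite cyclic group and a free abelian group. It follows that $(-1)\wedge a=0$ exactly when $a\in\mu\cdot(k^\times)^2$ (compare \cite{TP}). So $\delta(\cE(k))$ contains a copy of $k^\times/\mu(k^\times)^2$. If $\mu$ contains all $2$-power roots of unity, then $\mu\subset(k^\times)^2$ and (3) is proved.

Otherwise the $2$-primary part of $\mu$ is cyclic of finite order $m$, with generator $\zeta$ say, and $\mu(k^\times)^2/(k^\times)^2$ has order $2$. We need a nonzero element of $\cE(k)\cap\operatorname{Ker}\delta$. Let $Q\subset G$ be the subgroup of order $2m$ generated by $\zeta\in T$ and $w$. Since $\delta$ kills classes which come from $\Ho_3(G)$, the following lemma finishes the proof of Theorem \ref{thm:h3}.

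\begin{lem}
The image of $\Ho_3(Q)$ in $\Ho_3(G,T)$ is nonzero and lies in $\cE(k)$.
\end{lem}

\begin{proof}
Let $\bar Q=Q/\{\pm1\}$. The map $\Ho_3(Q)\to\RP_1(k)$ factors through $\Ho_3(\bar Q)$. If $m=2$ it vanishes, because $\Ho_3(\Z/4)\to\Ho_3(\Z/2)$ is zero.

Let $m\geq4$, so that $\sqrt{-1}\in k$. The tuples of points of $\{0,\infty\}$ span a $\bar Q$-stable subcomplex $L'_\bullet\subset L_\bullet$. With $z=(0,\infty)+(\infty,0)$, the sequence
\[
0\to\Z z\to L'_1\to L'_0\to\Z\to0
\]
is exact. So our map factors through $\Ho_1(\bar Q,\Z z)\to\Ho_1(\bar G,Z_1)$. The group $\bar Q$ is generated by involutions $x\mapsto-c^2/x$ with $c\in k^\times$. Such an involution fixes $x_0=c\sqrt{-1}$. It therefore fixes the chain $(x_0,0,\infty)+(x_0,\infty,0)\in L_2$, whose boundary is $z$. Its class in $\Ho_1(\bar G,Z_1)$ thus comes from $\Ho_1(\bar G,L_2)=0$. Hence the image of $\Ho_3(Q)$ lies in $\cE(k)$.

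To see that the image is nonzero, we compare the images of $\Ho_3(Q)$ and $\Ho_3(T)$ in $\Ho_3(\SL_2(\bar k))$, where $\bar k$ is an algebraic closure of $k$. The map $\Ho_3(\mu(\bar k))\to\Ho_3(\SL_2(\bar k))$ is injective (\cite[Theorem 4.3]{H13}).

The elements $\sqrt\zeta$ and $w$ generate a generalized quaternion group $Q'$ of order $4m$. It contains both $Q$ and the cyclic group $\mu_{2m}$ with index $2$. As $Q'$ acts freely on the $3$-sphere, the third homology of any subgroup of index $2$ has image $2\Ho_3(Q')$. So the image of $\Ho_3(Q)$ in $\Ho_3(\SL_2(\bar k))$ equals that of $\Ho_3(\mu_{2m})$, and has order $2m$.

By the K\"unneth formula, $\Ho_3(T)$ is generated by $\Ho_3(\mu)$ and the products $a\wedge b\wedge c$. Conjugation by $w$ shows that every product of three diagonal classes is killed by $2$ in $\Ho_3(\SL_2(\bar k))$. Since $a\wedge b\wedge c=2(\sqrt a\wedge b\wedge c)$, these products vanish there. The $2$-primary part of the image of $\Ho_3(T)$ thus has order $m$, and cannot contain the image of $\Ho_3(Q)$.
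\end{proof}

\section{Some examples and special cases}\label{sec:ex}

We begin with the consequences of Theorem \ref{thm:hn} for stabilization.

\begin{cor}\label{cor:stab}
Let $n\geq2$. The map $\Ho_d(\SL_n(A))\to\Ho_d(\SL(A))$ is bijective for $d<n$ and surjective for $d=n$. If $n$ is odd, it is bijective for $d=n$ as well.
\end{cor}

\begin{proof}
Only the last assertion needs an argument. Let $n$ be odd. By Lemma \ref{lem:products}(1) and Theorem \ref{thm:field}, the group $\Ho_{n+1}(\SL_{n+1}(A),\SL_n(A))$ is generated by block sums of $(n+1)/2$ classes from $\Ho_2(\SL_2(A))$. These lift to $\Ho_{n+1}(\SL_{n+1}(A))$, so the connecting map to $\Ho_n(\SL_n(A))$ is zero.
\end{proof}

\begin{cor}
For every $n\geq3$,
\[
\Ho_3(\SL_n(k[t,t^{-1}]),\Z)\cong\Ho_3(\SL_n(k),\Z)\oplus K_2(k)/\{-1,k^\times\}.
\]
\end{cor}

\begin{proof}
By Corollary \ref{cor:stab} and \cite[Corollary 5.2]{Su}, the left-hand side is $K_3(A)/\{-1\}K_2(A)$. The same holds with $k$ in place of $A$, since $k$ is a retract of $A$. Now use the decomposition $K_\bullet(A)=K_\bullet(k)\oplus\{t\}K_{\bullet-1}(k)$ of $K_\bullet(k)$-modules.
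\end{proof}

\begin{exa}
The range in Theorem \ref{thm:eigen}(2) is optimal when $e=2$. Let $n$ be even and let $k$ be formally real. As in the proof of Corollary \ref{cor:stab}, $\Ho_n(\SL_n(A))$ maps onto the group $H$ of section \ref{sec:hn}. This group contains $(\tau-1)j(M_n)\cong I^n(k)$, on which $\tau=-1$. The signature shows that $I^n(k)$ is not a torsion group. Hence $\Ho_n(\SL_n(A),\Z[\frac1n])^{(2)}\neq0$.
\end{exa}

Scalar matrices act trivially on $\cS_n$, and the map $\SL_n(k)\to\mathrm{PGL}_n(k)$ has finite kernel and torsion abelian cokernel. So Theorem \ref{thm:eigen} gives:

\begin{cor}
For every $n\geq2$,
\[
\Ho_{2n-1}(\SL_n(k[t,t^{-1}]),\Q)^{(n)}_{k^\times}\cong\Ho_1(\mathrm{PGL}_n(k),\cS_n\otimes\Q)\otimes\Q(\zeta_n).
\]
In particular, $\Ho_{2n-1}(\SL_n(k[t,t^{-1}]),\Q)$ has a natural direct summand consisting of $\varphi(n)$ copies of $\Ho_1(\mathrm{PGL}_n(k),\cS_n\otimes\Q)$.
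\end{cor}

\begin{rem}
By \cite{GKRW}, the coinvariants of $\cS_n\otimes\Q$ under $\GL_n(k)$ vanish for $n\geq2$, so $\mathrm{PGL}_n$ may be replaced here by $\GL_n$. The resulting group is the rational $E_\infty$-homology of the general linear groups of $k$ in rank $n$ and degree $2n-1$. This is the weight $n$ part of the Goncharov Lie coalgebra, which is related to polylogarithms in \cite{KRS}.
\end{rem}

We end with two illustrations of Theorem \ref{thm:h3}.

\begin{exa}
Let $k$ be real closed. Then $\Ho_2(T)$ is $2$-divisible, so $f=0$. By Theorem \ref{thm:hn} with $n=2$, we have $\Ho_1(G,\St)\cong\KMW_1(k)$. This is the direct sum of $\Z$ and the divisible group of positive elements of $k$. Lemma \ref{lem:gens} and Theorem \ref{thm:h3}(3) now give $\cE(k)\cong\Z/2$.
\end{exa}

\begin{exa}
Let $p$ be an odd prime, and let $k$ be the union of the extensions of $\F_p$ of odd degree. For each of these extensions, the Sylow $2$-subgroups of $\SL_2$ have the same order as those of $\SL_2(\F_p)$. So $\Ho_3(G)$ is a torsion group with finite $2$-primary part. Since $\Ho_2(T)=0$, the group $\Ho_3(G,T)$ is a quotient of $\Ho_3(G)$. As $\cE(k)\neq0$, the $2$-primary parts of
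\[
\Ho_3(\SL_2(k[t,t^{-1}]),\Z)\qquad\text{and}\qquad\Ho_3(\SL_2(k),\Z)\oplus\RP_1(k)
\]
are finite groups of different orders. Thus the integral form of \eqref{eq:h3} can fail even as an isomorphism of abstract groups.
\end{exa}

\end{document}
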